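\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate]{label=\textup{(\roman*)}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\ask}[1]{\operatorname{ask}({#1})}
\newcommand{\card}[1]{\lvert#1\rvert}
\newcommand{\xto}{\xrightarrow}
\newcommand{\blank}{\,\cdot\,}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\RF}{\mathfrak{K}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\DVR}{\textsf{\textup{DVR}}}
\makeatletter
\def\blankfootnote{\xdef\@thefnmark{}\@footnotetext}
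\makeatother

\title{Knuth duality for average sizes of kernels: a single count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  \small
  Rossmann proved that, over a finite truncated discrete valuation ring, the
  three Knuth dualities change average sizes of kernels by explicit factors.
  We obtain all three identities from a single count: the number of zeros of
  a trilinear form minus the number of points at which it takes a fixed
  non-zero value in the minimal ideal.
  The same device supplies the facts about dual modules that are needed, so
  the proof uses neither characters nor the structure theory of modules.
  It extends to finite commutative Frobenius rings, and the theorem fails over
  every other finite commutative ring.
\end{abstract}

\blankfootnote{%
  \noindent{\itshape 2020 Mathematics Subject Classification.}
  15B33, 15A69, 05A15, 13M05

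  \noindent{\itshape Keywords.}
  Average size of a kernel, Knuth duality, trilinear forms, bias, finite rings}

\tableofcontents

\section{Introduction}
\label{s:intro}

\paragraph{Average sizes of kernels.}
Let $M$, $V$, and $W$ be finite modules over a finite ring $R$.
A homomorphism $M\xto\theta\Hom(V,W)$ describes a family of linear maps
$V\to W$, whose kernels have average size
\[
  \ask\theta = \frac 1{\card M}\sum_{a\in M}\card{\Ker(a\theta)}.
\]
Rossmann~\cite{Ros18,Ros20} showed that such numbers count orbits and conjugacy
classes of suitable $p$-groups.

\paragraph{Knuth duality.}
The trilinear form $t(a,x,\psi) = (x(a\theta))\psi$ on $M\times V\times W^*$
can be read as a family of linear maps in several ways.
Interchanging two of its arguments produces the duals $\theta^\circ$,
$\theta^\vee$, and $\theta^\bullet$ of \cite{Ros20}, which have their origin in
Knuth's work on semifields~\cite{Knu65}.
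The main theorem of \cite{Ros20}, restated as Theorem~\ref{thm:main} below,
compares their average sizes of kernels with $\ask\theta$ when $R$ is a
truncated discrete valuation ring.
It unifies an observation of Linial and Weitz (see \cite[Lem.~2.1]{Ros18}) and a
duality for class numbers due to O'Brien and Voll~\cite[Thm~A]{OV15}.

Rossmann treats the three duals in turn.
The identity for $\theta^\circ$ is a double count.
For $\theta^\vee$, he identifies kernels with duals of
cokernels~\cite[Prop.~5.1]{Ros20} and uses that finite $R$-modules are
isomorphic to their duals~\cite[Lem.~4.7]{Ros20}, a consequence of the
structure theorem for modules over principal ideal domains.
He then reaches $\theta^\bullet$ through the relation
$\theta^\bullet = \theta^{\circ\vee\circ}$~\cite[Lem.~4.9]{Ros20}.

\paragraph{Bias.}
A second route comes from additive combinatorics.
The bias of a multilinear form, introduced by Gowers and Wolf~\cite{GW11}, is
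the mean of an additive character on its values.
It equals the probability that fixing all arguments but one leaves the zero
form, whichever argument is left free; see Lovett~\cite[\S 1.2]{Lov19} for
finite fields and Eberhard~\cite[\S 2]{Ebe21} for finite abelian groups.
Theorem~\ref{thm:main} can be deduced from this symmetry by adding the duality
theory of finite abelian groups and an identification of $R$-duals with
character groups, for which see Wood~\cite{Woo99}.

Over a finite field, it is known that characters can be avoided: the bias of
$t$ is $\Pr(t=0)-\Pr(t=s)$ for any $s\not=0$.
Moshkovitz and Zhu~\cite[\S 1]{MZ22}, for instance, take this as the definition.
This formula is the closest precursor of our argument.

\paragraph{A single count.}
We observe that the same subtraction works for arbitrary finite modules over a
truncated discrete valuation ring, provided that $s$ lies in the minimal ideal.
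The integer $\Delta(t) = \card{t^{-1}(0)} - \card{t^{-1}(s)}$ then satisfies
\begin{equation}
  \label{eq:all}
  \frac{\Delta(t)}{\card M\card V\card W}
  = \frac{\ask\theta}{\card V}
  = \frac{\ask{\theta^\circ}}{\card M}
  = \frac{\ask{\theta^\vee}}{\card W}
  = \frac{\ask{\theta^\bullet}}{\card V},
  \tag{$\star$}
\end{equation}
which is the whole theorem.
Applied to the dot product, the same count proves the two facts about $W^*$
that we need.
Thus, beyond the definitions, the proof rests only on the fact that the
non-empty fibres of a homomorphism have equal size.
It involves no decomposition of modules, no composition of dualities, and no
characters.

The complete proof occupies \S\ref{s:forms} and \S\ref{ss:main}, and it quotes
no result from the literature.
In \S\ref{ss:other}, which is a supplement, we determine the finite rings over
which the theorem holds.

\subsection*{\textit{Notation}}

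All rings are commutative with identity.
As in \cite{Ros20}, homomorphisms of modules are written to the right of their
arguments.
The dual of an $R$-module $U$ is $U^* = \Hom(U,R)$.
A \textbf{truncated \DVR} is a ring isomorphic to $\fO/\fP^n$, where $\fO$ is a
discrete valuation ring with maximal ideal $\fP$ and $n\geqslant 0$.

\section{Module representations and their duals}
\label{s:mrep}

Let $R$ be a finite ring.
The definitions in this section are those of \cite[\S\S 2--4]{Ros20}.

A \textbf{module representation} is a homomorphism $M\xto\theta\Hom(V,W)$ of
$R$-modules.
We call it \textbf{finite} if $M$, $V$, and $W$ are finite sets; they need not
be free.
In that case, the definition of $\ask\theta$ says that
\begin{equation}
  \label{eq:pairs}
  \card M\ask\theta = \#\{(a,x)\in M\times V : x\in\Ker(a\theta)\}.
\end{equation}
For $a\in M$, $x\in V$, and $\psi\in W^*$, write
$t(a,x,\psi) = (x(a\theta))\psi \in R$.
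The \textbf{Knuth duals} of $\theta$ are the module representations
\begin{alignat*}{2}
  V   &\xto{\theta^\circ}   \Hom(M,W),     &\qquad a(x\theta^\circ) &= x(a\theta),\\
  M   &\xto{\theta^\vee}    \Hom(W^*,V^*), &\qquad \psi(a\theta^\vee) &= t(a,\blank,\psi),\\
  W^* &\xto{\theta^\bullet} \Hom(V,M^*),   &\qquad x(\psi\theta^\bullet) &= t(\blank,x,\psi).
\end{alignat*}
They are finite whenever $\theta$ is.

\section{Linear forms over truncated \DVR{}s}
\label{s:forms}

In this section, $R = \fO/\fP^n$ is a finite truncated \DVR{} with
$n\geqslant 1$.
Fix a non-zero element $s$ of $\fP^{n-1}/\fP^n$.
As the ideals of $R$ are the $\fP^i/\fP^n$,
\begin{center}
  \textit{every non-zero ideal of $R$ contains $s$.}
\end{center}
Apart from finiteness, this is the only property of $R$ that we use.

\subsection{Counting two values}

For a function $f$ from a finite set to $R$, let
\[
  \Delta(f) = \card{f^{-1}(0)} - \card{f^{-1}(s)}.
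\]

\begin{lemma}
  \label{lem:count}
  Let $X$ be a finite set, let $U$ be a finite $R$-module, and let
  $f\colon X\times U\to R$ be linear in its second argument. Then
  \[
    \Delta(f) = \card U\cdot\#\{\xi\in X : f(\xi,\blank) = 0\}.
  \]
\end{lemma}
\begin{proof}
  Fix $\xi\in X$.
  If $f(\xi,\blank) = 0$, then $\xi$ contributes $\card U$ to $\Delta(f)$.
  Otherwise, the image of $f(\xi,\blank)$ is a non-zero ideal and so contains
  $s$.
  Its fibres over $0$ and $s$ are then both cosets of its kernel, and $\xi$
  contributes $0$.
\end{proof}

Since $\Delta(f)$ does not depend on the order of the arguments of $f$, we may
apply Lemma~\ref{lem:count} to each argument of a multilinear form.

\subsection{Dual modules}

The following facts are well known (cf.\ \cite{Woo99}).
Our proof of (i) is the customary double count for the size of a dual code,
with $\Delta$ in place of a character sum.

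\begin{lemma}
  \label{lem:dual}
  Let $W$ be a finite $R$-module. Then:
  \begin{enumerate}
  \item $\card{W^*} = \card W$.
  \item If $y\in W$ and $y\psi = 0$ for all $\psi\in W^*$, then $y = 0$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  \quad
  \begin{enumerate}
  \item
    Write $W = R^k/N$ and let $f\colon N\times R^k\to R$ be the dot product.
    The only $v\in N$ with $f(v,\blank) = 0$ is $v = 0$.
    The $u\in R^k$ with $f(\blank,u) = 0$ correspond to the linear forms on
    $R^k$ that vanish on $N$, that is, to the elements of $W^*$.
    Lemma~\ref{lem:count}, applied to each argument, gives
    $\card{R^k} = \Delta(f) = \card N\card{W^*}$.
  \item
    Every linear form on $W$ factors through $W/Ry$.
    Hence $\card{W/Ry} = \card W$ by (i), and $y = 0$.
    \qedhere
  \end{enumerate}
\end{proof}

\section{Average sizes of kernels under Knuth duality}
\label{s:duality}

\subsection{The duality theorem}
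\label{ss:main}

\begin{thm}[{Rossmann~\cite[Thm~5.2]{Ros20}}]
  \label{thm:main}
  Let $M\xto\theta\Hom(V,W)$ be a finite module representation over a finite
  truncated \DVR{} $R$. Then:
  \begin{enumerate}
  \item $\ask{\theta^\circ} = \frac{\card M}{\card V}\ask\theta$.
  \item $\ask{\theta^\vee} = \frac{\card W}{\card V}\ask\theta$.
  \item $\ask{\theta^\bullet} = \ask\theta$.
  \end{enumerate}
\end{thm}
\begin{proof}
  If $R = 0$, then all terms equal $1$, so let $R\not=0$.
  By the definitions in \S\ref{s:mrep} and, for the first equivalence,
  Lemma~\ref{lem:dual}(ii),
  \begin{align*}
    t(a,x,\blank) = 0    &\iff x\in\Ker(a\theta) \iff a\in\Ker(x\theta^\circ),\\
    t(a,\blank,\psi) = 0 &\iff \psi\in\Ker(a\theta^\vee),\\
    t(\blank,x,\psi) = 0 &\iff x\in\Ker(\psi\theta^\bullet).
  \end{align*}
  Apply Lemma~\ref{lem:count} to the arguments $\psi$, $x$, and $a$ of $t$ in
  turn, and count the pairs on the right by \eqref{eq:pairs}:
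  \begin{align*}
    \Delta(t) &= \card{W^*}\cdot\card M\ask\theta
               = \card{W^*}\cdot\card V\ask{\theta^\circ},\\
    \Delta(t) &= \card V\cdot\card M\ask{\theta^\vee},\\
    \Delta(t) &= \card M\cdot\card{W^*}\ask{\theta^\bullet}.
  \end{align*}
  As $\card{W^*} = \card W$ by Lemma~\ref{lem:dual}(i), this is \eqref{eq:all},
  and (i)--(iii) follow.
\end{proof}

\begin{ex}
  Let $R = M = W = \ZZ/4$ and $V = \ZZ/2$, and let $x(a\theta) = 2ax$.
  Then $s = 2$ and, identifying $W^* = R$, we have $t(a,x,\psi) = 2ax\psi$.
  This form takes the value $2$ at $4$ triples and vanishes at the other $28$,
  so $\Delta(t) = 24$.
  By \eqref{eq:all}, $\ask\theta = \ask{\theta^\bullet} = 3/2$ and
  $\ask{\theta^\circ} = \ask{\theta^\vee} = 3$.
  The choice of $s$ matters: $t$ never takes the value $1$, so $s=1$ would give
  $28$ instead of $24$.
\end{ex}

\subsection{Other finite rings}
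\label{ss:other}

Rossmann~\cite[Rem.~5.5]{Ros20} notes that his theorem passes to products of
truncated \DVR{}s.
The proof above covers these too, and in fact every finite ring for which the
theorem is true.
Part (i) holds over any ring by \eqref{eq:pairs}, so only (ii) and (iii) are at
issue.
We call a finite ring \textbf{Frobenius} if it is a direct product of rings
each of which has a unique minimal non-zero ideal; for commutative rings, this
agrees with the usual notion.

\begin{prop}
  \label{prop:frobenius}
  Let $R$ be a finite ring.
  If $R$ is Frobenius, then the identities in Theorem~\ref{thm:main} hold for
  all finite module representations over $R$.
  If not, then there is a finite module representation over $R$ for which both
  \textup{(ii)} and \textup{(iii)} fail.
\end{prop}
\begin{proof}
  Let $R = R_1\times\dotsb\times R_m$, where $s_i\not=0$ lies in every non-zero
  ideal of $R_i$.
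  Let $w_i\colon R_i\to\ZZ$ take the value $1$ at $0$, the value $-1$ at $s_i$,
  and $0$ elsewhere, and put $w(r_1,\dotsc,r_m) = \prod_i w_i(r_i)$.
  Then $w(0) = 1$.
  Since ideals of $R$ are products of ideals of the $R_i$, the sum of $w$ over
  any non-zero ideal is $0$.
  Redefine $\Delta(f) = \sum_z w(f(z))$, where $z$ runs over the domain of $f$.
  A linear form takes all values in its image equally often, so
  Lemma~\ref{lem:count} still holds.
  The proofs of Lemma~\ref{lem:dual} and Theorem~\ref{thm:main} now apply
  unchanged.

  Suppose that $R$ is not Frobenius.
  A finite ring is a product of local rings, and the minimal ideals of a local
  ring are the one-dimensional subspaces of the annihilator of its maximal
  ideal.
  Hence, $R$ has a maximal ideal $\fm$ such that $q = \card{R/\fm}$ and
  $h = \card{\Ann_R(\fm)}$ differ.
  Let $M = V = W = \RF = R/\fm$ and $x(a\theta) = xa$.
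  The map $\psi\mapsto 1\psi$ identifies the dual module $\RF^*$ with
  $\Ann_R(\fm)$, so $\card{W^*} = h$.
  As $\RF$ is a field, the maps $a\theta$, $a\theta^\vee$, and
  $\psi\theta^\bullet$ are injective for $a\not=0$ and $\psi\not=0$. Thus,
  \[
    \ask\theta = 1+\frac{q-1}q,\qquad
    \ask{\theta^\vee} = 1+\frac{h-1}q,\qquad
    \ask{\theta^\bullet} = 1+\frac{q-1}h.
  \]
  Since $h\not=q$ and $\card V = \card W$, both (ii) and (iii) fail.
\end{proof}

\begin{rem}
  Both halves of Proposition~\ref{prop:frobenius} have relatives in coding
  theory.
  The two properties of $w$ used above are shared by $1-w_{\mathrm{hom}}$, where
  $w_{\mathrm{hom}}$ is the normalised homogeneous weight, which goes back to
  Constantinescu and Heise~\cite{CH97}.
  Moreover, finite Frobenius rings are known to be characterised by the
  property that the row space and the column space of every matrix have the
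  same size; see Honold~\cite[Prop.~1]{Hon14}.
\end{rem}

\end{document}
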